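\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of Fregoli's counting theorem]{A short proof of Fregoli's counting theorem for weakly admissible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fregoli's estimate for the number of points of a weakly admissible lattice in a definable subset of a region $Z$ with hyperbolic spikes. The proof rests on two observations. The quantity $E$ governing the error term has the property that $E^{-1}Z$ contains no non-zero lattice point, and $Z$ splits into few pieces, each lying in a symmetric convex subset of a fixed dilate of $Z$. An induction on the dimension then counts the points in each piece. No lattice point counting theorem is quoted, and definability serves only to ensure that the set is measurable and meets every line in a bounded number of intervals.
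\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

The expression $f\ll g$ means $f\leq cg$, where the constant $c>0$ depends only on the parameters shown as subscripts. The Euclidean and maximum norms are $|\cdot|_{2}$ and $|\cdot|_{\infty}$, while $\|\cdot\|$ stands for an arbitrary norm. Diameters are Euclidean, and $e$ is the base of the natural logarithm. We put $\inf\emptyset=+\infty$ and $a/(+\infty)=0$.

All lattices have full rank. For a lattice $\Lambda$ and a bounded Borel set $S$ in the same real vector space, we write
$$\Delta(\Lambda,S):=\left|\#(\Lambda\cap S)-\frac{\Vol S}{\det\Lambda}\right|.$$
Here $\Vol S/\det\Lambda$ is the Lebesgue measure of $S$ in the coordinates given by any basis of $\Lambda$, so it does not depend on a choice of norm.

An interval is any convex subset of a line, possibly a point. For an integer $h\geq 1$, a set is \emph{of class $h$} if it is Borel and meets every line in a union of at most $h$ intervals.

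\subsection{Main result}

The purpose of this paper is to give a simple proof of the counting theorem of Fregoli \cite[Theorem 1.5]{F1}, in its full generality. We begin with the example from multiplicative Diophantine approximation that motivates it.

Let $\bs{L}$ be a real $M\times N$ matrix with rows $L_{1},\dotsc,L_{M}$, and let $\phi:[1,+\infty)\to(0,1]$ be a non-increasing function such that
\begin{equation}
\label{eq:dioph}
|\bs{q}|_{\infty}^{N}\prod_{i=1}^{M}|L_{i}\bs{q}+p_{i}|\geq\phi(|\bs{q}|_{\infty})\qquad\text{for all }\bs{p}\in\mb{Z}^{M},\ \bs{q}\in\mb{Z}^{N}\setminus\{\bs{0}\}.
\end{equation}
Consider the unimodular lattice $\Lambda_{\bs{L}}:=\{(\bs{L}\bs{q}+\bs{p},\bs{q}):\bs{p}\in\mb{Z}^{M},\ \bs{q}\in\mb{Z}^{N}\}$ and the region
$$Z:=\left\{(\bs{x},\bs{y})\in\mb{R}^{M}\times\mb{R}^{N}:|x_{1}\dotsm x_{M}|<\varepsilon^{M},\ |\bs{x}|_{\infty}\leq T,\ |\bs{y}|_{\infty}\leq Q\right\}.$$

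\begin{prop}
\label{prop:special}
Assume \eqref{eq:dioph}, and let $\varepsilon>0$, $T/\varepsilon>e$, and $Q\geq 1$. Then
$$\Delta(\Lambda_{\bs{L}},Z)\ll_{M,N}\log\left(\frac{T}{\varepsilon}\right)^{M-1}\left(1+T+\left(\frac{\varepsilon^{M}Q^{N}}{\phi(Q)}\right)^{\frac{1}{M+N}}\right)^{M+N-1}.$$
\end{prop}

An estimate of this kind was obtained by Widmer \cite{W1} for $M=2$, $N=1$, and by Fregoli \cite[Section 5]{F1} in general. It underlies the applications in \cite{F1} to sums of reciprocals of fractional parts and to subspaces of Khintchine type. Both authors cut $Z$ into pieces, make each piece round with a diagonal map, and bound the first minimum of each of the resulting images of the lattice. Our starting point is that one statement about $Z$ can replace all these bounds: if $E$ is the expression raised to the power $M+N-1$ above, then $E\Lambda_{\bs{L}}\cap Z=\{\bs{0}\}$. Nothing else about the lattice is needed.

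We now describe the general setting. Fix positive integers $M,N$, positive integers $m_{1},\dotsc,m_{M}$ and $n_{1},\dotsc,n_{N}$, and weights $\bs{\beta}\in(0,+\infty)^{M}$ and $\bs{\gamma}\in(0,+\infty)^{N}$. Put
$$V:=\prod_{i=1}^{M}\mb{R}^{m_{i}}\times\prod_{j=1}^{N}\mb{R}^{n_{j}},\qquad d:=\dim V,\qquad\mc{B}:=\sum_{i=1}^{M}\beta_{i},\qquad\mc{C}:=\sum_{j=1}^{N}\gamma_{j}.$$
(The dimension $d$ is called $\mc{M}+\mc{N}$ in \cite{F1}.) We write the vectors of $V$ in blocks, as $\bs{v}=(\bs{x}_{1},\dotsc,\bs{x}_{M},\bs{y}_{1},\dotsc,\bs{y}_{N})$, and we set
$$\Nm(\bs{v}):=\prod_{i=1}^{M}|\bs{x}_{i}|_{2}^{\beta_{i}}\prod_{j=1}^{N}|\bs{y}_{j}|_{2}^{\gamma_{j}}.$$
Let $C\subset V$ be the subspace on which a given non-empty collection of blocks vanishes. The next notion is Widmer's \cite{W2}, and extends an earlier one of Skriganov.

\begin{definition}
A lattice $\Lambda\subset V$ is \emph{weakly admissible} for these data if, for every $r>0$,
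$$\nu(\Lambda,r):=\inf\left\{\Nm(\bs{v})^{\frac{1}{\mc{B}+\mc{C}}}:\bs{v}\in\Lambda\setminus C,\ |\bs{v}|_{2}<r\right\}>0.$$
\end{definition}

Let $\lambda_{1}(\Lambda\cap C):=\inf\{|\bs{v}|_{2}:\bs{0}\neq\bs{v}\in\Lambda\cap C\}$. For $\bs{\eta}=(\varepsilon,T,Q_{1},\dotsc,Q_{N})\in(0,+\infty)^{2+N}$, put $Q:=\big(\prod_{j}Q_{j}^{\gamma_{j}}\big)^{1/\mc{C}}$ and
$$Z_{\bs{\eta}}:=\left\{\bs{v}\in V:\prod_{i=1}^{M}|\bs{x}_{i}|_{2}^{\beta_{i}}<\varepsilon^{\mc{B}},\ \ |\bs{x}_{i}|_{2}\leq T\text{ for all }i,\ \ |\bs{y}_{j}|_{2}\leq Q_{j}\text{ for all }j\right\}.$$

\begin{definition}
An \emph{o-minimal structure} is a collection of subsets of the spaces $\mb{R}^{n}$, called \emph{definable} sets, with the following properties. It contains the semialgebraic sets, it is closed under Boolean operations, Cartesian products and coordinate projections, and every definable subset of $\mb{R}$ is a finite union of intervals. The \emph{fibres} of a set $\mc{W}\subset V\times\mb{R}^{t}$ are the sets $W_{\bs{\tau}}:=\{\bs{v}\in V:(\bs{v},\bs{\tau})\in\mc{W}\}$ for $\bs{\tau}\in\mb{R}^{t}$.
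\end{definition}

\begin{theorem}[Fregoli]
\label{thm:main}
Let $\Lambda\subset V$ be a weakly admissible lattice, and let $\mc{W}\subset V\times\mb{R}^{t}$ be definable in an o-minimal structure. Whenever $\bs{\tau}$ and $\bs{\eta}$ satisfy $W_{\bs{\tau}}\subset Z_{\bs{\eta}}$ and $T/\varepsilon>e$, we have
$$\Delta(\Lambda,W_{\bs{\tau}})\ll_{\mc{W},\bs{\beta}}\inf_{0<r\leq\diam Z_{\bs{\eta}}}\log\left(\frac{T}{\varepsilon}\right)^{M-1}\left(\frac{\left(\varepsilon^{\mc{B}}Q^{\mc{C}}\right)^{\frac{1}{\mc{B}+\mc{C}}}}{\nu(\Lambda,r)}+\frac{\diam Z_{\bs{\eta}}}{r}+\frac{\diam(Z_{\bs{\eta}}\cap C)}{\lambda_{1}(\Lambda\cap C)}\right)^{d-1}.$$
\end{theorem}

In \cite{F1} the structure is assumed to expand $\mb{R}_{\exp}$, and the constant may also depend on $\bs{\gamma}$. The case $M=1$, where there are no spikes, goes back to Widmer \cite[Theorem 2.1]{W2}. We deduce Theorem \ref{thm:main} from the following statement, which involves neither weak admissibility nor o-minimality.

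\begin{theorem}
\label{thm:general}
Let $\Lambda\subset V$ be any lattice, let $T/\varepsilon>e$, and let $E\geq 1$ satisfy $E\Lambda\cap Z_{\bs{\eta}}=\{\bs{0}\}$. Then, for every set $W\subset Z_{\bs{\eta}}$ of class $h$,
$$\Delta(\Lambda,W)\ll_{d,\bs{\beta}}h\log\left(\frac{T}{\varepsilon}\right)^{M-1}E^{d-1}.$$
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{F1}. It tiles a simplex in logarithmic coordinates, transfers the tiling to the curved and then to the remaining part of the boundary, and extends it inwards by cones, checking definability at each stage. Points with a vanishing block $\bs{x}_{i}$ are counted separately. The pieces are rescaled, the minima of the rescaled lattices are estimated, and the count itself is supplied by the theorem of Barroero and Widmer \cite{BW}. That theorem rests in turn on Davenport's lemma, Minkowski's second theorem, and the Pila--Wilkie reparametrisation.

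We keep from \cite{W1,F1} the idea of using about $\log(T/\varepsilon)^{M-1}$ pieces. However, the hypothesis $E\Lambda\cap Z_{\bs{\eta}}=\{\bs{0}\}$ is inherited by every symmetric convex subset of $Z_{\bs{\eta}}$, so there are no maps to construct and no transformed lattices to study. The pieces can then be defined simply by the sizes of the first $M-1$ blocks, and the points in each piece are counted directly. Apart from elementary analysis and linear algebra, we quote only the cell decomposition of definable families, which gives the bound $h$.

Several ingredients have precedents. Sorting coordinates by size is a standard device. It is used for related regions in \cite[Section 3]{BFG} and in \cite[Proposition 2.2]{F2}, where all coordinates but one are bounded away from zero; for the region considered here, \cite{F2} relies on the partition of \cite{F1}. The three cases at the end of Section \ref{sec:main} correspond to those in the estimates for the first minimum in \cite{W2} and \cite[Section 4]{F1}. Finally, Proposition \ref{prop:count} is a form of the Lipschitz principle of Davenport \cite{Dav}, of which there are versions for general lattices in \cite{Sch} and \cite{BW}. Our proof of it combines Davenport's line-by-line comparison with the projection along a shortest vector familiar from Hermite's reduction theory.

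\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}
\label{sec:main}

Fix $\bs{\eta}$ with $T/\varepsilon>e$, write $Z:=Z_{\bs{\eta}}$, and put
$$K:=\left\lceil\frac{\mc{B}}{\min_{i}\beta_{i}}\log\left(\frac{T}{\varepsilon}\right)\right\rceil\ll_{\bs{\beta}}\log\left(\frac{T}{\varepsilon}\right).$$
We use two propositions, which are proved in Sections \ref{sec:partition} and \ref{sec:count}.

\begin{prop}
\label{prop:partition}
Every set $W\subset Z$ of class $h$ is the disjoint union of $K^{M-1}$ possibly empty sets $W_{\bs{k}}$ of class $h+M-1$, for each of which there is a norm $\|\cdot\|_{\bs{k}}$ on $V$ with
$$\{\bs{v}:\|\bs{v}\|_{\bs{k}}<1\}\subset Z\qquad\text{and}\qquad W_{\bs{k}}\subset\{\bs{v}:\|\bs{v}\|_{\bs{k}}\leq e\}.$$
\end{prop}

\begin{prop}
\label{prop:count}
Let $\Lambda$ be a lattice in a real normed space of dimension $n\geq 1$, and suppose that $\|\bs{v}\|\geq 1$ for all non-zero $\bs{v}\in\Lambda$. Let $R\geq 1$, and let $S\subset\{\bs{v}:\|\bs{v}\|\leq R\}$ be of class $h$. Then
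$$\Delta(\Lambda,S)\leq c_{n}hR^{n-1},$$
where $c_{n}$ depends only on $n$, and in particular not on the norm.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Decompose $W$ as in Proposition \ref{prop:partition}. If $\bs{v}\in\Lambda$ is non-zero, then $E\bs{v}\notin Z$, and hence $E\|\bs{v}\|_{\bs{k}}\geq 1$ for every $\bs{k}$. Proposition \ref{prop:count} therefore applies to $W_{\bs{k}}$, with the norm $E\|\cdot\|_{\bs{k}}$ and $R=eE$. This gives
\[
\Delta(\Lambda,W)\leq\sum_{\bs{k}}\Delta(\Lambda,W_{\bs{k}})\leq c_{d}(h+M-1)K^{M-1}(eE)^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By cell decomposition \cite[Chapter 3, (2.11), (3.5) and (3.6)]{vdD}, each fibre of a definable set is a union of connected Borel sets (cells), whose number is bounded independently of the fibre. In particular, $W_{\bs{\tau}}$ is Borel. The set
$$\{(s,\bs{a},\bs{b},\bs{\tau})\in\mb{R}\times V\times V\times\mb{R}^{t}:(\bs{a}+s\bs{b},\bs{\tau})\in\mc{W}\}$$
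is definable, being the preimage of $\mc{W}$ under a polynomial map. Its fibres $\{s\in\mb{R}:\bs{a}+s\bs{b}\in W_{\bs{\tau}}\}$ thus consist of boundedly many intervals. Hence all the sets $W_{\bs{\tau}}$ are of class $h$, for some $h$ depending only on $\mc{W}$.

Now let $0<r\leq\diam Z$, and set
\begin{equation}
\label{eq:E}
E:=\frac{\left(\varepsilon^{\mc{B}}Q^{\mc{C}}\right)^{\frac{1}{\mc{B}+\mc{C}}}}{\nu(\Lambda,r)}+\frac{\diam Z}{r}+\frac{\diam(Z\cap C)}{\lambda_{1}(\Lambda\cap C)}.
\end{equation}
Then $E\geq 1$, and $E$ is finite by weak admissibility. By Theorem \ref{thm:general}, it is enough to show that $E\Lambda\cap Z=\{\bs{0}\}$. Suppose that $E\bs{v}\in Z$ for some non-zero $\bs{v}\in\Lambda$, so that also $-E\bs{v}\in Z$.
\begin{itemize}
\item If $|\bs{v}|_{2}\geq r$, then $Er\leq|E\bs{v}|_{2}<\diam Z$.
\item If $\bs{v}\in C$, then $E\lambda_{1}(\Lambda\cap C)\leq|E\bs{v}|_{2}<\diam(Z\cap C)$.
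\item Otherwise, $E\nu(\Lambda,r)\leq\Nm(E\bs{v})^{\frac{1}{\mc{B}+\mc{C}}}<\left(\varepsilon^{\mc{B}}Q^{\mc{C}}\right)^{\frac{1}{\mc{B}+\mc{C}}}$.
\end{itemize}
In each case $E$ is smaller than one of the three non-negative terms in \eqref{eq:E}, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:partition}}
\label{sec:partition}

For $\bs{k}\in\{1,\dotsc,K\}^{M-1}$ and $i<M$, put $\rho_{i}:=Te^{-k_{i}}$. Let $W_{\bs{k}}$ consist of the points of $W$ such that, for every $i<M$,
\begin{equation}
\label{eq:shells}
|\bs{x}_{i}|_{2}\leq e\rho_{i},\qquad\text{and moreover}\quad|\bs{x}_{i}|_{2}>\rho_{i}\ \text{ if }k_{i}<K.
\end{equation}
(For $M=1$ there is one piece, namely $W$.) As $k_{i}$ runs from $1$ to $K$, these ranges for $|\bs{x}_{i}|_{2}$ partition $[0,T]$. So the Borel sets $W_{\bs{k}}$ partition $W$. On any line, we obtain $W_{\bs{k}}$ from $W$ by intersecting with an interval and then removing at most $M-1$ intervals. Each removal increases the number of components by at most one, so $W_{\bs{k}}$ is of class $h+M-1$.

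Let $\rho_{M}$ be the largest number in $(0,T]$ for which
\begin{equation}
\label{eq:rho}
\prod_{i=1}^{M}\rho_{i}^{\beta_{i}}\leq\varepsilon^{\mc{B}},
\end{equation}
and define
$$\|\bs{v}\|_{\bs{k}}:=\max\left\{\frac{|\bs{x}_{1}|_{2}}{\rho_{1}},\dotsc,\frac{|\bs{x}_{M}|_{2}}{\rho_{M}},\frac{|\bs{y}_{1}|_{2}}{Q_{1}},\dotsc,\frac{|\bs{y}_{N}|_{2}}{Q_{N}}\right\}.$$
The open unit ball of this norm lies in $Z$, by \eqref{eq:rho} and because $\rho_{i}\leq T$ for all $i$.

To prove that $\|\bs{v}\|_{\bs{k}}\leq e$ for $\bs{v}\in W_{\bs{k}}$, it suffices by \eqref{eq:shells} to show that $|\bs{x}_{M}|_{2}\leq\rho_{M}$. This is clear if $\rho_{M}=T$. If $\rho_{M}<T$, then equality holds in \eqref{eq:rho}. In this case no $k_{i}$ equals $K$, since the product in \eqref{eq:rho} would then be less than $T^{\mc{B}}e^{-K\beta_{i}}\leq\varepsilon^{\mc{B}}$. Hence $|\bs{x}_{i}|_{2}>\rho_{i}$ for all $i<M$, and the inequality
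$$\prod_{i=1}^{M}|\bs{x}_{i}|_{2}^{\beta_{i}}<\varepsilon^{\mc{B}}=\prod_{i=1}^{M}\rho_{i}^{\beta_{i}}$$
forces $|\bs{x}_{M}|_{2}<\rho_{M}$.\qed

\section{Proof of Proposition \ref{prop:count}}
\label{sec:count}

An interval of length $\ell$ contains between $\ell-1$ and $\ell+1$ points of any translate of $\mb{Z}$. So, for every bounded set $A\subset\mb{R}$ of class $h$ and every $a\in\mb{R}$,
\begin{equation}
\label{eq:line}
\left|\#((a+\mb{Z})\cap A)-\Vol A\right|\leq h.
\end{equation}
This settles the case $n=1$, with $c_{1}=1$. We proceed by induction on $n$.

Let $n\geq 2$, and let $\bs{v}$ be a non-zero vector of $\Lambda$ of least norm. By the Hahn--Banach theorem, some linear form of norm $1$ takes the value $\|\bs{v}\|$ at $\bs{v}$. Its kernel $U$ is a complement of $\mb{R}\bs{v}$, and $\|s\bs{v}\|\leq\|\bs{u}+s\bs{v}\|$ for all $\bs{u}\in U$ and $s\in\mb{R}$. Consequently the slices
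$$S_{s}:=\{\bs{u}\in U:\bs{u}+s\bs{v}\in S\}$$
are empty for $|s|>R$, and they lie in the ball $\|\bs{u}\|\leq 2R$. Like $S$, they are of class $h$.

Let $\Lambda'$ be the projection of $\Lambda$ to $U$ along $\bs{v}$. The vector $\bs{v}$ is primitive, so it extends to a basis of $\Lambda$, and the projections of the other basis vectors form a basis of $\Lambda'$. Replacing those vectors by their projections does not change the determinant. Fubini's theorem therefore gives
\begin{equation}
\label{eq:fubini}
\frac{\Vol S}{\det\Lambda}=\int_{-R}^{R}\frac{\Vol S_{s}}{\det\Lambda'}\,ds,
\end{equation}
where the volumes on the right are taken in $U$.

The lattice $\Lambda$ is the disjoint union of progressions $\bs{u}+(a_{\bs{u}}+\mb{Z})\bs{v}$, one for each $\bs{u}\in\Lambda'$, and we may take $|a_{\bs{u}}|\leq 1/2$. For $\bs{u}\neq\bs{0}$, the minimality of $\bs{v}$ yields
\begin{equation}
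\label{eq:half}
\|\bs{u}\|\geq\|\bs{u}+a_{\bs{u}}\bs{v}\|-\tfrac{1}{2}\|\bs{v}\|\geq\tfrac{1}{2}\|\bs{v}\|\geq\tfrac{1}{2}.
\end{equation}
So the open balls in $U$ of radius $1/4$ about the points of $\Lambda'$ are disjoint. Comparing volumes, we find that at most $(8R+1)^{n-1}\leq(9R)^{n-1}$ points $\bs{u}\in\Lambda'$ satisfy $\|\bs{u}\|\leq 2R$. For each of them we apply \eqref{eq:line} with $a=a_{\bs{u}}$ and $A=\{s:\bs{u}\in S_{s}\}$. Summing over $\bs{u}$, we obtain
\begin{equation}
\label{eq:sum}
\left|\#(\Lambda\cap S)-\int_{-R}^{R}\#(\Lambda'\cap S_{s})\,ds\right|\leq h(9R)^{n-1}.
\end{equation}

By \eqref{eq:half}, the induction hypothesis applies to $\Lambda'$ and $S_{s}$, with the norm $2\|\cdot\|$ and the radius $4R$. Together with \eqref{eq:fubini} and \eqref{eq:sum}, it gives
$$\Delta(\Lambda,S)\leq h(9R)^{n-1}+\int_{-R}^{R}\Delta(\Lambda',S_{s})\,ds\leq h(9R)^{n-1}+2R\,c_{n-1}h(4R)^{n-2}.$$
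This is the claim, with $c_{n}:=9^{n-1}+2\cdot 4^{n-2}c_{n-1}$.\qed

\medskip

The proof of Theorems \ref{thm:main} and \ref{thm:general} is now complete.

\section{Proof of Proposition \ref{prop:special}}

The opening example follows directly from Theorem \ref{thm:general}, without o-minimality. Take all $m_{i}$, $n_{j}$, $\beta_{i}$, $\gamma_{j}$ equal to $1$ and $\bs{\eta}=(\varepsilon,T,Q,\dotsc,Q)$, so that $Z=Z_{\bs{\eta}}$. On any line, the polynomial $(x_{1}\dotsm x_{M})^{2}-\varepsilon^{2M}$ is constant or has at most $2M$ zeros. The other conditions defining $Z$ are convex, so $Z$ is of class $2M+1$.

Put $E:=1+T+(\varepsilon^{M}Q^{N}/\phi(Q))^{1/(M+N)}$, and suppose that $E\cdot(\bs{L}\bs{q}+\bs{p},\bs{q})\in Z$ for some integer vectors $\bs{p},\bs{q}$. If $\bs{q}\neq\bs{0}$, then $1\leq|\bs{q}|_{\infty}\leq Q$, and \eqref{eq:dioph} gives
$$\phi(Q)\leq|\bs{q}|_{\infty}^{N}\prod_{i=1}^{M}|L_{i}\bs{q}+p_{i}|<\frac{\varepsilon^{M}Q^{N}}{E^{M+N}}\leq\phi(Q),$$
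which is impossible. So $\bs{q}=\bs{0}$, and then $|\bs{p}|_{\infty}\leq T/E<1$ shows that $\bs{p}=\bs{0}$. Thus $E\Lambda_{\bs{L}}\cap Z=\{\bs{0}\}$, and Theorem \ref{thm:general} with $W=Z$ gives the result.\qed

\end{document}
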